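\documentclass{llncs}
\usepackage{amsmath,amssymb,cmll,url}

\spnewtheorem{notn}{Notation}{\bfseries}{\rmfamily}
\newcommand{\bang}[1]{{!}_{#1}}
\newcommand{\qm}[1]{{?}_{#1}}
\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\ex}[1]{\lVert #1\rVert}
\newcommand{\gd}{^{\mathsf g}}
\newcommand{\lt}{\mathsf l}
\newcommand{\rt}{\mathsf r}
\newcommand{\CSL}{\mathrm{CSL}}
\newcommand{\ISL}{\mathrm{ISL}}

\title{Five Rules Suffice to Compare Classical and\\ Intuitionistic Subexponential Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Chaudhuri proved that classical and intuitionistic subexponential logics encode each other so that
synthetic (focused) derivations, even partial ones, correspond one to one. We give a short and
complete proof of this result. Both logics are presented by the same five rules, and atoms are put
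in a normal form determined by the parity of their modal depth. The encoding of the classical logic
is then a single recursion, and that of the intuitionistic logic is a change of subscripts. Only
three cases need an argument: two in one direction and one in the other.
\end{abstract}

\section{Introduction}

In a message of 1992~\cite{berardi}, Berardi asks:
\begin{quote}\itshape
``what is the simplest interpretation of First Order Classical Logic in Linear Logic known up to
now? Of course I heard of several of them, but I found all of them a bit tricky.''
\end{quote}
Translations between logics still invite this complaint, above all when they must preserve the
structure of proofs. Often the idea is brief and the verification is long. This paper shortens one
such verification.

Subexponential logics~\cite{djs,nm} are linear logics with a preordered family of exponentials,
specified by a \emph{signature}. Each has a classical version and an intuitionistic,
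single-conclusion version. Chaudhuri~\cite{kc10} showed that the two families are equally
expressive, in a strong sense that refers to focusing~\cite{andreoli92}. A focused derivation is cut
at its \emph{neutral} sequents into blocks called \emph{synthetic rules}, and his encodings preserve
these blocks.

\begin{definition}[focal adequacy]
An encoding $e$ of the neutral sequents of one focused calculus as those of another is
\emph{focally adequate} if, for every $\Gamma$, there is a bijection from the synthetic rules with
conclusion $\Gamma$ to those with conclusion $e(\Gamma)$ that takes a rule with premises
$(\Gamma_i)_i$ to a rule with premises $(e(\Gamma_i))_i$.
\end{definition}

Such encodings compose. Stacking the bijections gives a bijection between derivations made of
synthetic rules, whether open or closed, so provability is preserved and reflected as well. The
result of~\cite{kc10} is that, for every signature, the classical logic has a focally adequate
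encoding in the intuitionistic logic over the same signature, and the intuitionistic logic has one
in the classical logic over a doubled signature. These are our Theorems~\ref{thm:ci}
and~\ref{thm:ic}.

The original proof, the only one we know of, defines eight translations of formulas, selected by the
position of a formula in a sequent. It then goes through the 28 classical and 23 intuitionistic
rules, printing some cases and deferring the others to a report. We remove both sources of length.
First, once side formulas are written as modal formulas, the two calculi have the same five rules.
Second, the only thing for which the position matters is an atom at even modal depth, and one
substitution eliminates all such atoms. After that, two translations suffice, and each leaves most
of the five rules unchanged. No result of~\cite{kc10} is assumed, and neither cut-elimination nor
the completeness of focusing is used.

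The encodings are Chaudhuri's, up to two repairs concerning atoms. So are the two observations that
make them work: a fresh answer atom closes its branch at once, and a conclusion in the wrong branch
cannot survive a positive focus. Grouping connectives by the shape of their rules goes back to
Smullyan~\cite{smullyan}, and writing intuitionistic linear sequents on one side is found in
Lamarche~\cite{lamarche}. Treating a whole phase as one step is standard in
focusing~\cite{andreoli01,kc08,zeilberger}. Closest to our presentation is Graham-Lengrand's
calculus LAF~\cite{laf}, which has focused classical and intuitionistic logic as instances. Our
contribution is the reduction of the theorem to three cases by these devices and the parity normal
form.

Section~\ref{sec:csl} presents the classical calculus and Section~\ref{sec:isl} its intuitionistic
restriction. Section~\ref{sec:enc} proves the two theorems.

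\section{Classical subexponential logic}
\label{sec:csl}

\begin{definition}[signature]
A \emph{signature} $\Sigma=(Z,\le,\ell,U)$ consists of a preordered set $(Z,\le)$ of \emph{zones},
a \emph{working zone} $\ell\in Z$, and an upward closed set $U\subseteq Z$.
\end{definition}

\begin{notn}[syntax]
With $p$ ranging over positive atoms, $n$ over negative atoms and $z$ over zones, the positive and
negative formulas are
\begin{align*}
P &::= p \mid P\otimes P \mid 1 \mid P\oplus P \mid 0 \mid \bang z N \mid \bang z p,\\
N &::= n \mid N\parr N \mid \bot \mid P\multimap N \mid N\with N \mid \top \mid \qm z P \mid \qm z n.
\end{align*}
We write $a$ for any atom and $A,B$ for any formulas. A non-atomic formula is
\begin{itemize}
\item a \emph{product} $\prod_i A_i$, with two operands ($\otimes,\parr,\multimap$) or none
  ($1,\bot$); or
\item a \emph{sum} $\sum_i A_i$, with two operands ($\oplus,\with$) or none ($0,\top$); or
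\item a \emph{box} $\Box_z A$, that is, $\bang z A$ or $\qm z A$.
\end{itemize}
A box $\Box_z A$ is \emph{unrestricted} if $z\in U$ and \emph{restricted} otherwise. The boxes
$\bang z p$ and $\qm z n$ are \emph{inert}.
\end{notn}

In the two-sided calculus of~\cite{kc10}, a neutral sequent consists of zoned formulas $z{:}A$, with
$A$ negative or atomic on the left and positive or atomic on the right. We write these as $\bang z A$
and $\qm z A$ respectively, and drop the turnstile. So a \emph{neutral sequent} is just a
\emph{context} $\Gamma$: a finite unordered family of boxes, in which repeated boxes are distinct
occurrences. A \emph{focused sequent} is written $\Gamma,[A]$. The focus $A$ is understood to be on
the right if positive and on the left if negative.

When the focus reaches a box $\Box_z B$, the operand $B$ becomes \emph{active} and is taken apart by
four kinds of rule:
\begin{itemize}
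\item a product is replaced by its operands;
\item a sum gives one premise for each operand;
\item a box joins the context;
\item an atom joins the context in zone $\ell$, on the side where it stands.
\end{itemize}
The operand of a focused $!$ lands on the right and that of a focused $?$ on the left. The operands
of an active product or sum stand on the left if positive and on the right if negative. Hence the
box that an active atom becomes, its \emph{stored form}, can be read off from its occurrence:
\[
\st a=\begin{cases}
\qm\ell a & \text{if $a$ is the operand of a $!$, or a negative operand of a product or sum,}\\
\bang\ell a & \text{if $a$ is the operand of a $?$, or a positive operand of a product or sum.}
\end{cases}
\]

\begin{definition}[expansion]
The \emph{expansion} $\ex B$ is the following family of contexts. The families $\ex a$ and
$\ex{\Box_z A}$ have one member each, namely $\st a$ and $\Box_z A$, and
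\[
\textstyle
\ex{\prod_{i=1}^m B_i}=(\Theta_1,\dots,\Theta_m)_{\Theta_1\in\ex{B_1},\dots,\Theta_m\in\ex{B_m}},
\qquad
\ex{\sum_{i=1}^m B_i}=\biguplus_{i=1}^m\ex{B_i}.
\]
For $m=0$, these are the family consisting of the empty context, and the empty family.
\end{definition}

\begin{lemma}\label{lem:active}
Start from a context $\Gamma$ and an active formula $B$, and apply active rules in any order until
none applies. The resulting premises are $(\Gamma,\Theta)_{\Theta\in\ex B}$.
\end{lemma}

\begin{proof}
To a sequent with context $\Delta$ and active formulas $B_1,\dots,B_m$, attach the family of all
$\Delta,\Theta_1,\dots,\Theta_m$ with $\Theta_i\in\ex{B_i}$. For each of the four kinds of rule, the
family of the conclusion is the disjoint union of the families of the premises. Each rule shrinks
the active part, and the family of a neutral sequent consists of that sequent alone. \qed
\end{proof}

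Focal adequacy disregards the order of the active rules, so we make the whole active phase part of
the rule that starts it. This gives the calculus $\CSL(\Sigma)$ of Figure~\ref{fig:rules}.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\quad}c@{\qquad}p{6.6cm}}
\rn{dec} & $\dfrac{\Gamma',[A]}{\Gamma}$ &
  $\Box_z A\in\Gamma$ is not inert; $\Gamma'$ is $\Gamma$, less this box if it is restricted\\[2.5ex]
\rn{init} & $\dfrac{}{\Gamma,[a]}$ &
  $\Box_z a\in\Gamma$ is inert; all other boxes of $\Gamma$ are unrestricted\\[2.5ex]
\rn{prod} & $\dfrac{(\Gamma_i,[A_i])_i}{\Gamma,[\prod_i A_i]}$ &
  each unrestricted box of $\Gamma$ goes to every $\Gamma_i$, and each restricted box to exactly
  one\\[2.5ex]
\rn{sum} & $\dfrac{\Gamma,[A_j]}{\Gamma,[\sum_i A_i]}$ &
  $A_j$ is one of the operands\\[3ex]
\rn{prom} & $\dfrac{(\Gamma,\Theta)_{\Theta\in\ex B}}{\Gamma,[\Box_z B]}$ &
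  $z\le y$ for every box $\Box_y A$ of $\Gamma$
\end{tabular}
\caption{The five rules. With no operands, \rn{prod} has no premises and requires all of $\Gamma$ to
be unrestricted, while \rn{sum} does not apply.}
\label{fig:rules}
\end{figure}

This is the calculus of~\cite[Fig.~1]{kc10} in different notation. The rule \rn{dec} stands for its
four decision rules, and \rn{init} for its two atomic axioms. The rule \rn{prod} stands for the
right rules of $\otimes,1$ and the left rules of $\parr,\bot,\multimap$, and \rn{sum} for the right
rule of $\oplus$ and the left rule of $\with$. By Lemma~\ref{lem:active}, \rn{prom} stands for the
right rule of $!$ or the left rule of $?$ followed by the thirteen active rules.

\begin{definition}[synthetic rule]
A \emph{synthetic rule} is a derivation that uses \rn{dec} at its root and nowhere else, and whose
open premises are all neutral. It records the choices made in it: of an occurrence in \rn{dec} and
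\rn{init}, of a distribution in \rn{prod}, and of an operand in \rn{sum}.
\end{definition}

Three signatures give familiar polarised logics. A single zone gives multiplicative additive linear
logic (MALL) if $U=\emptyset$, and classical logic (CL) if $U=\{\ell\}$. Two zones $\ell<u$ with
$U=\{u\}$ give classical linear logic (CLL).

\section{Intuitionistic subexponential logic}
\label{sec:isl}

The intuitionistic restriction keeps exactly one formula on the right. In our notation the formulas
on the right are the positive foci and the $?$-boxes of the context. We call the latter \emph{goals}.

\begin{definition}[intuitionistic restriction]
The formulas of $\ISL(\Sigma)$ are those without $\parr$ and $\bot$. Its sequents have no goal if
they have a positive focus, and exactly one goal otherwise. Its rules are those of
Figure~\ref{fig:rules}, with two amendments:
\begin{description}
\item[\rm(I1)] a goal counts as restricted, whatever its zone;
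\item[\rm(I2)] for a focus $P\multimap N$, \rn{prod} sends the goal to the premise with focus $N$.
\end{description}
\end{definition}

The rules respect the condition on goals. For \rn{prom}, this is because each context in the
expansion of a formula on the right has exactly one goal, while those of a formula on the left have
none, by induction on the formula. The calculus is that of~\cite[Fig.~2]{kc10}, under the same
dictionary as before: (I1) says that the conclusion is never copied or discarded, and (I2) gives the
single-conclusion left rule for $\multimap$.\footnote{As in the classical figure, we let the active
rules for $!$ and $?$ apply to inert boxes too.} The three signatures above now give intuitionistic
MALL, intuitionistic logic (IL) and intuitionistic linear logic (ILL).

\section{Focally adequate encodings}
\label{sec:enc}

Consider a map defined on both neutral and focused sequents. Say that it \emph{matches} a rule if,
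for every sequent, the instances of the rule with that conclusion are in bijection with the
instances whose conclusion is its image, premises going to their images. A map that matches all five
rules is focally adequate, by induction on derivations.

We first dispose of active atoms, for both logics at once.

\begin{definition}[guarding]
The \emph{depth} of an occurrence in a sequent is the number of boxes that properly enclose it, the
brackets of the focus counting as one box. A sequent is \emph{guarded} if all its atoms have odd
depth. The guarded sequent $S\gd$ is obtained from $S$ by replacing every atom $a$ of even depth by
$\st a$.
\end{definition}

\begin{lemma}\label{lem:guard}
In both logics, $S\mapsto S\gd$ matches all five rules. In particular, it is focally adequate, and
the premises of a rule with a guarded conclusion are guarded.
\end{lemma}

\begin{proof}
The rules other than \rn{prom} preserve depths and inspect nothing deeper than depth~1, where
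guarding changes nothing. The rule \rn{prom} for $[\Box_z B]$ has the same side condition before and
after guarding. It lowers the depths in $B$ by two, and then replaces the atoms of depth~0 by their
stored forms. Since $\ex{\st a}=\ex a$, it makes no difference whether guarding has already replaced
them. All other atoms keep their parity, and so are guarded alike in the conclusion and the
premises. \qed
\end{proof}

It therefore suffices to encode guarded sequents. For these, the operand $B$ of a focused box has no
atom outside its boxes. Thus \emph{a focused box is never inert, and $\ex B$ is computed without
stored forms}.

\subsection{Classical in intuitionistic}

Take a fresh negative atom $k$, and a fresh positive atom $\bar n$ for each negative atom $n$ of the
source. Write $\neg P$ for $P\multimap k$.

\begin{definition}[encoding classical sequents]
For a classical formula $A$, the positive formula $A^*$ is given by
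\begin{gather*}
p^*=p,\qquad n^*=\bar n,\qquad
\textstyle(\prod_i A_i)^*=\bigotimes_i A_i^*,\qquad (\sum_i A_i)^*=\bigoplus_i A_i^*,\\
(\Box_z A)^*=\begin{cases}\bang z A^* & \text{if $\Box_z A$ is inert,}\\
\bang z\neg A^* & \text{otherwise,}\end{cases}
\end{gather*}
where the empty $\otimes$ is $1$ and the empty $\oplus$ is $0$. Contexts are translated box by box.
A guarded neutral sequent $\Gamma$ is encoded as $\Gamma^*,\qm\ell k$, and a guarded focused sequent
$\Gamma,[A]$ as $\Gamma^*,[A^*]$.
\end{definition}

\begin{theorem}\label{thm:ci}
For every signature $\Sigma$, the map $\Gamma\mapsto(\Gamma\gd)^*,\qm\ell k$ is a focally adequate
encoding of $\CSL(\Sigma)$ in $\ISL(\Sigma)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:guard} we may assume that source sequents are guarded. The translation preserves
products, sums, and the zone and inertness of each box, and it is injective on atoms. The encoding
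of a focused sequent has no goal, so (I1) and (I2) do not affect it. Hence \rn{init}, \rn{prod} and
\rn{sum} are matched. Two rules remain.
\begin{itemize}
\item \emph{Case of \rn{prom}.} A focused box $\Box_z B$ is not inert, so $\Gamma,[\Box_z B]$ is
  encoded as $\Gamma^*,[\bang z\neg B^*]$. The two side conditions are the same. Because $(-)^*$
  preserves products, sums and boxes, $\ex{B^*}=(\Theta^*)_{\Theta\in\ex B}$. As $\st k=\qm\ell k$,
  the premises in the target are
  \[(\Gamma^*,\Theta^*,\qm\ell k)_{\Theta\in\ex B},\]
  which are the encodings of the premises in the source. So \rn{prom} is matched.

\item \emph{Case of \rn{dec}.} The goal $\qm\ell k$ is inert. The boxes that can be chosen in
  $\Gamma^*,\qm\ell k$ are therefore exactly the images $\bang z\neg A^*$ of the boxes $\Box_z A$
  that can be chosen in $\Gamma$. If the source premise is $\Gamma',[A]$, the target premise is
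  \[\Gamma'^*,\ \qm\ell k,\ [A^*\multimap k].\]
  Only \rn{prod} applies to it, and by (I2) the goal goes to the premise with focus $k$. Only
  \rn{init} can close that premise, and it does so exactly when no other restricted box has been
  sent there. So within a synthetic rule there is exactly one way to continue, and it leaves the
  single premise $\Gamma'^*,[A^*]$. This is the encoding of $\Gamma',[A]$.
\end{itemize}
Thus the possible first steps of a source rule are in bijection with the possible three-step
openings of a target rule, and above these all rules are matched. \qed
\end{proof}

The two translations of~\cite[Sect.~4.1]{kc10} are $A^*$ and $\neg A^*$, applied without guarding.
They have no clause for a subformula $\bang z p$ or $\qm z n$, and the obvious clause is wrong at odd
depth. For example, in MALL the only synthetic rule for $\qm\ell\bang\ell p$ has the premise
$\qm\ell p$. The only one for $\bang\ell\neg\bang\ell p,\qm\ell k$ also has the premise $\qm\ell p$,
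where $\bang\ell\neg p,\qm\ell k$ is required. Guarding repairs this.

On sequents with no inert box at odd depth, the proof above applies to the unguarded encoding as
well. Indeed, this class is closed under the rules, its focused boxes are not inert, and the
equation for $\ex{B^*}$ extends to its active atoms, for which $\st a^*=\bang\ell a^*=\st{a^*}$.

\begin{corollary}
MALL, CLL and CL have focally adequate encodings in intuitionistic MALL, ILL and IL respectively.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ci} to the three signatures of Section~\ref{sec:csl}. \qed
\end{proof}

The translation is a negative translation of a familiar kind. Its image uses only positive
connectives and negation, as in tensor logic~\cite{mt}; see~\cite{laurent} for negative translations
of linear logic in general.

\subsection{Intuitionistic in classical}

In this direction the signature must enforce (I1) and (I2).

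\begin{definition}[encoding intuitionistic sequents]
The \emph{split} of $\Sigma=(Z,\le,\ell,U)$ is
\[\hat\Sigma=\bigl(Z\times\{\rt,\lt\},\ \le,\ (\ell,\lt),\ U\times\{\lt\}\bigr),\]
with the product preorder in which $\rt<\lt$. For a guarded sequent $S$ of $\ISL(\Sigma)$, let
$\hat S$ be the result of replacing every $\bang z$ by $\bang{(z,\lt)}$ and every $\qm z$ by
$\qm{(z,\rt)}$.
\end{definition}

\begin{theorem}\label{thm:ic}
For every signature $\Sigma$, the map $\Gamma\mapsto\widehat{\Gamma\gd}$ is a focally adequate
encoding of $\ISL(\Sigma)$ in $\CSL(\hat\Sigma)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:guard} we may assume that source sequents are guarded. Only subscripts change, and
by (I1) a box of the context is restricted in the source exactly when its image is restricted in the
target. Hence \rn{dec}, \rn{init} and \rn{sum} are matched.

So is \rn{prom}. Expansions commute with relabelling, since they involve no stored forms. For a
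focus $\qm z B$ the side conditions agree because $(z,\rt)\le(y,s)$ iff $z\le y$, for either label
$s$. For a focus $\bang z B$ the context has no goal, and $(z,\lt)\le(y,\lt)$ iff $z\le y$.

It remains to consider \rn{prod}. It is matched except that the target has extra instances, those
violating (I2). Each has a premise with a positive focus whose context contains a goal
$\qm{(y,\rt)}A$. We show that no synthetic rule with conclusion $\hat\Gamma$ contains such a sequent.
Otherwise take a topmost one. It is focused, so it is the conclusion of some rule, and its goal is
restricted. That rule cannot be
\begin{itemize}
\item \rn{sum} or a binary \rn{prod}, since the goal would pass to a premise whose focus, an operand
  of $\oplus$ or $\otimes$, is again positive;
\item \rn{init} or a nullary \rn{prod}, since under a positive focus these admit no restricted
  $?$-box;
\item \rn{prom}, since the focus would be some $\bang{(z,\lt)}B$, and $(z,\lt)\not\le(y,\rt)$.
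\end{itemize}
This is a contradiction. So the extra instances never occur, and relabelling is a bijection on
synthetic rules. \qed
\end{proof}

Guarding followed by relabelling is what the six translations of~\cite[Sect.~4.2]{kc10} compute,
with one correction. There a right-active atom is sent to $\bang{(\ell,\rt)}a$, which is positive and
so cannot be right-active; it should be $\qm{(\ell,\rt)}a$. Our order on $\hat\Sigma$ is the preorder
generated by the relation given there.

\begin{corollary}
IL has a focally adequate encoding in CLL.
\end{corollary}

\begin{proof}
The split of the signature of IL has two zones $(\ell,\rt)<(\ell,\lt)$, of which only the upper is
unrestricted. Up to renaming, this is the signature of CLL except for the choice of working zone.
The working zone enters the rules only through stored forms, so it is irrelevant for guarded
sequents. Apply Theorem~\ref{thm:ic}. \qed
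\end{proof}

For provability alone, one can often do without splitting. Classical linear and subexponential
calculi are conservative over their intuitionistic counterparts on suitable fragments, typically
those without~$0$~\cite{schellinx,laurent,bkkps}. Theorem~\ref{thm:ic} puts no such condition on
formulas, and it covers open derivations.

\section{Conclusions}

Classical and intuitionistic subexponential logics have the same five rules and differ by two
conditions on the goal. A fresh atom makes these conditions harmless, which gives one encoding. A
second copy of the zones makes them automatic, which gives the other.

Two remarks delimit the result. First, the encodings are not injective, so the bijections rely on
derivations recording their choices. If a synthetic rule is instead identified with its conclusion
and premises, the theorems say that the rules for an encoded sequent are exactly the encodings of
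the rules for its source. Second, the scope is that of~\cite{kc10}: the logics are propositional,
and each zone admits both weakening and contraction or neither. We make no claim about zones that
admit just one of the two.

\end{document}
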